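\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\chr}{\operatorname{chr}}

\begin{document}
\title{Heawood's empire conjecture holds in all but finitely many cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1890 Heawood bounded the number of colours needed for a map on a surface $S$ whose empires have at most $M$ countries each. His bound is conjectured to be sharp. For $M\geq2$ this has been known on the four surfaces of non-negative Euler characteristic and, sporadic cases aside, only when the bound lies in certain residue classes modulo $12$. We prove that it is sharp for all but finitely many pairs $(S,M)$, with $S$ orientable or not. In particular, for every large $M$ it is sharp on every surface.

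The theorem extends to maps on any fixed number of copies of $S$. With two copies, it proves the Earth--Moon conjecture of Jackson and Ringel for all large genera, and the conjecture of Cabaniss and Jackson on the bigenus of $K_n$ for all large $n$.

The maps are grown from a difference family by translating its blocks so that they tile the differences not yet used.

\medskip
\noindent\textbf{Keywords.} Empire map; Heawood bound; bigenus; difference family; triangulation.
\end{abstract}

\section{Introduction}

By a \emph{surface} we mean a closed connected surface, and $\chi(S)$ is the Euler characteristic of $S$. We describe maps in dual form. An \emph{$(M,r)$-map on $S$} is a graph drawn without crossings on $r$ disjoint copies of $S$, whose vertices are divided into \emph{empires}, each having at most $M$ vertices on each copy. Two distinct empires are \emph{adjacent} if an edge joins them. Let $\chr_r(S,M)$ be the least number of colours with which the empires of every such map can be coloured, adjacent empires receiving different colours. Set
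\[
H_r(S,M)=\left\lfloor\frac{6rM+1+\sqrt{(6rM+1)^2-24r\chi(S)}}{2}\right\rfloor .
\]

The bound $\chr_1(S,M)\leq H_1(S,M)$ goes back to Heawood \cite{H}, except for the sphere with $M=1$, where it is the Four Colour Theorem. \emph{Heawood's empire conjecture} asserts that equality always holds, unless $S$ is the Klein bottle and $M=1$. The case $M=1$ is the Map Colour Theorem \cite{R}. For every $M\geq2$, infinitely many surfaces have remained open.

Our main result says that, for a large number of empires, Euler's formula is the only obstacle to making them pairwise adjacent.

\begin{thm}\label{main}
For every $r\geq1$ there is an integer $n_0(r)$ with the following property. Let $S$ be a surface other than the sphere, the projective plane and the Klein bottle, let $M\geq1$, and let $n\geq\max\{n_0(r),6rM+1\}$. Then there is an $(M,r)$-map on $S$ with $n$ pairwise adjacent empires if and only if
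\begin{equation}\label{euler}
\binom n2\leq 3r\bigl(nM-\chi(S)\bigr).
\end{equation}
\end{thm}

The threshold depends neither on $M$ nor on $S$. Thus the theorem covers the whole range, from maps with $n$ vertices and genus of order $n^2$ to maps with about $n^2/6$ vertices and small genus. For $r=1$ the three excluded surfaces were settled long ago, and we obtain the following.

\begin{cor}\label{empire}
The equality $\chr_1(S,M)=H_1(S,M)$ holds for all but finitely many pairs $(S,M)$.
\end{cor}

The \emph{bigenus} $\beta(G)$ of a graph $G$ is the least $g$ such that $G$ is the union of two graphs embeddable in the orientable surface $S_g$ of genus $g$.

\begin{cor}\label{moon}
For all sufficiently large $g$ and $n$,
\[
\chr_2(S_g,1)=\left\lfloor\frac{13+\sqrt{73+96g}}2\right\rfloor
\quad\text{and}\quad
\beta(K_n)=\left\lceil\frac{n^2-13n+24}{24}\right\rceil .
\]
\end{cor}

We do not compute $n_0(r)$, and the finitely many cases below it are not settled here.

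Our construction resembles an idea used by Bonvicini, Buratti, Garonzi, Rinaldi and Traetta \cite{BBGRT} to construct Kirkman triple systems. Translating a base block does not change its differences. The translations are therefore available for a second purpose, which is to make the blocks themselves tile a prescribed set. This is the principle behind their resolvable and doubly disjoint difference families. In a resolvable family the elements of the blocks represent the cosets of a subgroup of order $2$. In our setting the base blocks are faces of a triangulation, and their elements represent the pairs $\{d,-d\}$ of differences which are still missing. Such a tiling enlarges the triangulation and supplies new base blocks, so it can be iterated.

The paper is organized as follows. Section 2 reviews earlier work. Section 3 introduces the triangulations and two ways of enlarging them. Section 4 proves an approximate tiling theorem, and involves no topology. Section 5 constructs the \emph{switches} which turn an approximate solution into an exact one. The main results are proved in Section 6, and Section 7 lists some open problems.

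\section{A brief survey of the empire and Earth--Moon problems}\label{survey}

Heawood \cite{H} drew twelve pairwise adjacent empires of two countries on the sphere. Jackson and Ringel proved that his bound is sharp on the sphere for all $M\geq2$ \cite{JR84}, and on the projective plane for all $M$ \cite{JR83}. The torus is due to Taylor (see \cite{G}). The Klein bottle was settled for $M\geq3$ by Jackson and Ringel \cite{JR85}, and for $M=2$ by Borodin \cite{B}.

For the other surfaces, the closest earlier work is \cite{JR85}. It proves sharpness when $H_1(S,M)$ lies in certain residue classes modulo $12$, which depend on the orientability of $S$ and the parity of $M$. The further case of the triple torus with $M=2$ is treated in \cite{dH}. See \cite{JT} for more of the history.

The determination of $\chr_2(S_0,1)$ is Ringel's Earth--Moon problem, about which we say nothing. Jackson and Ringel \cite{JR00} conjectured the first formula of Corollary \ref{moon} for all $g\geq1$. Cabaniss and Jackson \cite{CJ} conjectured the second, which is stated in \cite{BS} for all $n\geq11$. Following individual cases in \cite{AW,CJ}, it was proved for $n\equiv13\pmod{24}$ by Sun \cite{S}, and for $n\equiv21\pmod{24}$ by Barajas and Sun \cite{BS}.

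The standard tool in this area is the explicit construction of current graphs, one residue class at a time. Our cyclic triangulations are embeddings derived from current graphs, although we do not need that language. The use of handles, crosscaps and edge flips to supply missing adjacencies is also classical \cite{R}. Preparing such modifications in advance, for a remainder which is not yet known, is an instance of the absorbing method \cite{RRS}. Arranging the absorbers along a fixed pattern of bounded degree is an idea of Montgomery \cite{Mo}.

\section{Difference families and cyclic triangulations}

A \emph{class} is a pair $\{d,-d\}\subset\Z_n$ with $2d\neq0$. There are $N=\lfloor(n-1)/2\rfloor$ classes. The $n$ pairs $\{x,x+d\}$ are said to \emph{belong} to the class of $d$. The empires will be the elements of $\Z_n$, and the empire of a vertex is its \emph{label}. We name vertices by their labels, and list the vertices of a face in the positive direction.

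\begin{defn}
A \emph{cyclic triangulation} is a triangulation of an oriented surface, with vertices labelled in $\Z_n$, such that:
\begin{itemize}
\item[(i)] the label pairs of the edges are the pairs belonging to certain classes, called \emph{used}, and each of these pairs occurs once;
\item[(ii)] the faces are divided into \emph{orbits}, each consisting of $n$ faces $(a+i,b+i,c+i)$, $i\in\Z_n$.
\end{itemize}
\end{defn}

Every edge lies on two faces, so representatives of the orbits form a difference family covering each used difference twice. In particular, \emph{a class occurs in at most two orbits}.

\begin{lem}\label{start}
Fix an integer $\alpha\geq10$ and let $n$ be large. There are two cyclic triangulations, each with one vertex of every label, whose classes have representatives in $[\alpha,5\alpha)$. The first has genus $1$, three classes and two orbits. The second has genus $n+1$, nine classes and six orbits.
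\end{lem}
\begin{proof}
Let $s\in\{2,4\}$. Label the corners of a $2s$-gon by starting at $0$ and taking the steps
\[
\alpha,\ \alpha+1,\ \dots,\ \alpha+s-1,\ -\alpha,\ -(\alpha+1),\ \dots,\ -(\alpha+s-1).
\]
Draw the diagonals from the corner $0$. Their differences are $2\alpha+1$ if $s=2$, and $2\alpha+1$, $3\alpha+3$, $4\alpha+6$, $3\alpha+6$, $2\alpha+5$ if $s=4$. Take the $n$ translates of this polygon and glue the sides with equal label pairs. Glued sides have opposite directions, so the result is oriented.

Number the steps modulo $2s$. In passing from one corner to the next around a vertex, the number of the outgoing step increases by $s+1$. As $\gcd(s+1,2s)=1$, all the corners with a given label form one vertex. The surface is connected because $\alpha$ and $\alpha+1$ generate $\Z_n$. Its Euler characteristic is $n-sn+n$.
\end{proof}

We use two operations on a face $(a,b,c)$. In both, $x$ is called the \emph{apex}.

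A \emph{stack} inserts a new vertex $x$ in the face and draws the edges $xa,xb,xc$.

A \emph{tube} requires a second face $(x,y,z)$. It replaces the interiors of the two faces by an annulus carrying the six new edges
\begin{equation}\label{tube}
xa,\quad xb,\quad xc,\quad zc,\quad za,\quad ya.
\end{equation}
The new faces are
\[
(a,b,x),\ (b,c,x),\ (c,z,x),\ (c,a,z),\ (a,y,z),\ (a,x,y).
\]
This adds a handle, compatibly with the orientation, and adds no vertex.

Note that \emph{both operations create the faces $(a,b,x)$ and $(b,c,x)$}. This will allow us to treat them together.

A \emph{move} consists of all $n$ translates of a stack, or of a tube between faces in different orbits. It is \emph{legal} if the three or six new edges belong to distinct unused classes. The next statement is immediate from the definitions.

\begin{prop}\label{moves}
A legal move turns a cyclic triangulation into a cyclic triangulation. A stack move adds one vertex of each label, three classes and two orbits. A tube move adds $n$ handles, six classes and four orbits.
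\end{prop}

The classes used by a stack move are represented by the translate $\{a,b,c\}-x$ of the base block. Performing many stack moves at once thus amounts to tiling a set of unused classes with translates of base blocks.

\begin{ex}
In $\Z_{13}$ the orbits of $(0,1,3)$ and $(0,3,2)$ triangulate the torus and use the classes of $1,2,3$. The translate $\{0,1,3\}-9=\{4,5,7\}$ represents the other three classes. So the stack move with apex $9$ gives thirteen pairwise adjacent empires of two countries, which is Taylor's result for $M=2$.
\end{ex}

\section{Tiling the classes with translates}

Throughout, $K=200$. In this section $p\in(0,1]$ is fixed and $n\to\infty$. We identify a set of classes with its union in $\Z_n$.

\begin{defn}
A \emph{system} in the variables $t_1,\dots,t_v$ is a list of distinct \emph{forms} $t_i-t_j+\gamma$, with $i<j$ and $\gamma\in\Z_n$. Its \emph{gaps} are the differences $\gamma-\gamma'$ between two of its forms having the same pair $(i,j)$. A \emph{placement} in a set $U$ of classes is an assignment of values in $\Z_n$ to the variables for which the forms represent distinct classes of $U$.
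\end{defn}

Since only classes matter, we freely replace a form by its negative to arrange that $i<j$. For $v=2$, a placement is a translate of a fixed block.

We call $U$ \emph{$p$-typical} if, for every $P\subset\Z_n$ with $|P|\leq2K$, the number of $t$ with $t+P\subset U$ differs from $p^{|P|}n$ by at most $n^{2/3}$.

\begin{lem}\label{random}
Discard a bounded number of classes, and put each other class in $U$ independently with probability $p$. Then $U$ is $p$-typical with probability $1-o(1)$.
\end{lem}
\begin{proof}
Fix $P$. For all but $O(1)$ values of $t$, the elements of $t+P$ represent distinct classes which were not discarded. So the expected count is $p^{|P|}n+O(1)$. Each class affects at most $4K$ values of $t$. By the bounded differences inequality \cite{Mc}, the condition fails for $P$ with probability $\exp(-\Omega(n^{1/3}))$. There are only $O(n^{2K})$ sets $P$.
\end{proof}

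\begin{lem}\label{count}
Let $U$ be $p$-typical, and consider a system with $v\leq2K$ variables and $e\leq2K$ forms.
\begin{itemize}
\item[\rm(i)] There are $(p^e+o(1))n^v$ assignments for which all the forms lie in $U$, and all but $O(n^{v-1})$ of them are placements.
\item[\rm(ii)] If $e\leq K$ and $n$ is large, then any given set of at most $p^Kn/(4K)$ classes is avoided by some placement in $U$.
\end{itemize}
The estimates are uniform in the system.
\end{lem}
\begin{proof}
Choose the variables in order. The conditions involving $t_j$ and earlier variables say that $t_j+P\subset U$, where $P$ lists the corresponding elements $-t_i-\gamma$. These elements are distinct, except for a proportion $O(1/n)$ of all choices of the earlier variables. Typicality now gives the first count. For two different forms $f,f'$, each of the equations $f=f'$ and $f=-f'$ has at most $2n^{v-1}$ solutions. This proves (i).

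A form takes a given value for exactly $n^{v-1}$ assignments. Hence the classes in (ii) exclude at most $p^Kn^v/2$ assignments, and (ii) follows from (i).
\end{proof}

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{thm}[\cite{K}]\label{kahn}
For every integer $\ell\geq2$ and every $\eta>0$ there is $\delta>0$ with the following property. Suppose that the edges of an $\ell$-uniform hypergraph have non-negative weights, with sum $w$. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight at most $\delta$. Then there are at least $(1-\eta)w$ pairwise disjoint edges.
\end{thm}

\begin{thm}\label{tiling}
Let $U$ be $p$-typical. Consider $m$ systems, each with $v\leq K$ variables and $e\leq K$ forms, where $2em=pn+o(n)$. Suppose that each element of $\Z_n$ is a gap of $O(\sqrt n)$ of them. Then all but $o(n)$ of the systems have placements in $U$, no two of which share a class. These placements use all but $o(n)$ classes of $U$.
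\end{thm}
\begin{proof}
Set $D=p^en^v$. By Lemma \ref{count}, each system has $(1+o(1))D$ placements in $U$. We first estimate how many placements use a given class.

For a form $f$ of a system $\sigma$, let $n^{v-1}Y_{\sigma,f}(u)$ be the number of assignments with $f=u$ and with all forms of $\sigma$ in $U$. Then $0\leq Y_{\sigma,f}\leq1$, this function vanishes outside $U$, and
\begin{equation}\label{first}
\sum_uY_{\sigma,f}(u)=(p^e+o(1))n.
\end{equation}
We claim that, if two different systems $\sigma,\sigma'$ have no common gap, then
\begin{equation}\label{second}
\sum_uY_{\sigma,f}(u)Y_{\sigma',f'}(u)=(p^{2e-1}+o(1))n.
\end{equation}
Write $f=t_i-t_j+\gamma$ and $f'=t'_k-t'_l+\gamma'$. The left side is $n^{2-2v}$ times the number of pairs of assignments with $f=f'$ and with all forms in $U$. Adding a constant to all variables of $\sigma'$ changes no form. So we may impose $t'_l=t_j$, which divides the count by $n$. The equation $f=f'$ then reads $t'_k=t_i+\gamma-\gamma'$. After these substitutions $f$ and $f'$ coincide. No other two forms coincide, because there is no common gap. We are left with a system of $2e-1$ forms in $2v-2$ variables, and Lemma \ref{count} gives \eqref{second}.

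Let $Y$ be the sum of all $em$ functions $Y_{\sigma,f}$. Only $O(n^{3/2})$ ordered pairs of systems are equal or have a common gap. Since $|U|=pn+o(n)$, equations \eqref{first} and \eqref{second} yield
\[
\sum_{u\in U}\bigl(Y(u)-emp^{e-1}\bigr)^2=o(n^3).
\]
Here $emp^{e-1}=(p^e/2+o(1))n$. The class of $u$ is used by at most $(Y(u)+Y(-u))n^{v-1}$ placements. Hence there is $\xi=o(1)$, $\xi>0$, such that every system has at most $(1+\xi)D$ placements, and all but $o(n)$ classes are used by at most $(1+\xi)D$ placements. Every class is used by $O(D)$ placements. After discarding those which use an exceptional class, we still have $(1-o(1))mD$ placements.

Form a hypergraph whose vertices are the $m$ systems and the classes of $U$. Each remaining placement gives an edge, consisting of its system and its $e$ classes, of weight $1/((1+\xi)D)$. Weights of equal edges are added. The total weight is $m-o(n)$, and the weight at each vertex is at most $1$.

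Two systems lie in no common edge. A system and a class lie together in $O(n^{v-1})$ placements. Now take the distinct classes of $u$ and $u'$. They are represented by forms on different pairs of variables in $O(mn^{v-2})$ placements. If they are represented by forms on the same pair, then one of $\pm u\pm u'$ is a gap of the system, and this accounts for $O(\sqrt n\,n^{v-1})$ placements. So the weight at any two vertices is $o(1)$. Theorem \ref{kahn} gives $m-o(n)$ disjoint edges, as required.
\end{proof}

\section{Three switches}

\subsection{Tasks and fans}

A \emph{task} is a sequence of moves written with symbols in place of labels. Its \emph{principal symbols} are divided into \emph{clusters}. Each cluster has a variable, and a principal symbol stands for the variable of its cluster plus a prescribed constant. This constant is $0$ when the cluster has only one principal symbol.

A task may \emph{borrow a face at} a principal symbol $w$. This means that we choose an existing orbit, with a representative $(0,\delta',\delta'')$, and use its face
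\[
(w,w',w'')=(w,w+\delta',w+\delta'').
\]
Each borrowing introduces two new symbols $w',w''$. They are called \emph{satellites} of $w$ and are put in its cluster. Whenever a task performs a tube with apex $w$, the second face is borrowed at $w$. Different borrowings always use different orbits.

A \emph{plain task} has two principal symbols $a,x$, in different clusters. It borrows a face at $a$ and performs one move on it, with apex $x$.

A \emph{fan} of length $\ell$, with \emph{hub} $u$ and \emph{rim} $v_0,\dots,v_\ell$, consists of the faces $(v_{i-1},u,v_i)$ for $1\leq i\leq\ell$. We build it, together with its translates, by $\ell+2$ moves of either kind. Introduce one more principal symbol $w$, the \emph{helper}, in a new cluster. Borrow $(v_0,v_0',v_0'')$ and proceed as follows.
\[
\begin{array}{c|c|c}
\text{face}&\text{apex}&\text{among the new faces}\\ \hline
(v_0,v_0',v_0'')&w&(w,v_0,v_0')\\
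(w,v_0,v_0')&u&(v_0,u,w)\\
(v_{i-1},u,w)&v_i&(v_{i-1},u,v_i),\ (v_i,u,w)
\end{array}
\]
The last row is carried out for $i=1,\dots,\ell$. From the table and \eqref{tube} we read off two facts.
\begin{itemize}
\item[(F1)] If each satellite is replaced by its principal symbol, every new edge becomes an edge of the fan or joins the helper to a vertex of the fan.
\item[(F2)] No pair of symbols is joined twice. The new edges with both ends in $\{u,v_0,\dots,v_\ell\}$ are exactly the edges of the fan.
\end{itemize}
Once a fan is built, the orbits of its faces are reserved. All other orbits are \emph{free}, and only free orbits may be borrowed.

\subsection{The switches}

A \emph{site} is one of the following configurations. It comes with $k$ pairs of symbols, called \emph{chords}, which are not edges of its fans, and with an operation which draws them.
\begin{itemize}
\item A \emph{vertex site} ($k=3$) consists of a fan of length $1$ and one more symbol $x$. The operation is the stack with apex $x$ on the face of the fan.
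\item A \emph{handle site} ($k=6$) consists of two fans of length $1$, on disjoint sets of symbols. The operation is the tube between their faces.
\item A \emph{crosscap site} ($k=3$) is a fan of length $3$, with chords $v_0v_2$, $v_1v_3$, $v_0v_3$. The operation deletes $uv_1$ and $uv_2$, leaving a pentagonal face $z_0\dots z_4$. It replaces the interior of this face by the M\"obius band with triangles $\{z_i,z_{i+1},z_{i+3}\}$, $i\in\Z_5$. This adds a crosscap and draws all five diagonals, namely the two deleted edges and the three chords.
\end{itemize}

\begin{defn}
Take a site with chords $x_jy_j$, and pairs $\{\alpha_j,\beta_j\}\subset\Z_n$, called \emph{targets}, for $1\leq j\leq k$. Introduce principal symbols $a_j,b_j$ with constants $\alpha_j,\beta_j$. The corresponding \emph{switch} is the task which builds the fans of the site and, for each $j$, a fan with hub $x_j$ and rim $a_j,y_j,b_j$. Each symbol of the site is principal and has its own cluster.

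In a \emph{loose} switch, each pair $\{a_j,b_j\}$ has its own cluster. In a \emph{rigid} switch, all the $a_j$ and $b_j$ lie in one cluster, and the targets are required to be pairwise disjoint.
\end{defn}

A switch has at most $30$ moves. So it has fewer than $K$ new edges, clusters and borrowed faces.

Once a switch has been built, we may \emph{fire} any of its $n$ translates. To do so, for each $j$ delete the edge $x_jy_j$ between the faces $(a_j,x_j,y_j)$ and $(y_j,x_j,b_j)$, and draw the other diagonal $a_jb_j$. Then perform the operation of the site, which restores the label pairs $x_jy_j$. Different firings take place in disjoint open regions. This proves the following.

\begin{prop}\label{fire}
Firing a translate of a switch loses no label pair and adds the corresponding translates of the $k$ pairs $\{a_j,b_j\}$. It adds one vertex, one handle or one crosscap, according to the site. Any set of translates of any set of switches can be fired together. In particular:
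\begin{itemize}
\item[\rm(i)] a rigid switch can supply any common translate of its $k$ targets;
\item[\rm(ii)] suppose that a loose switch has a vertex or handle site, and that its targets belong to distinct unused classes. Firing all its translates uses these $k$ classes. It changes the number of vertices of each label, and the genus, exactly as a stack move or a tube move does, respectively.
\end{itemize}
\end{prop}

For a loose switch we shall specify only the classes of the targets.

\subsection{Choosing the borrowed faces}

By (F1), every new edge of a switch joins two different clusters, and no new edge joins two clusters containing target symbols. The fans of a switch share no edge, so by (F2) no pair of symbols is joined twice. The same statements hold for a plain task.

Once the borrowed orbits are chosen, the difference along each new edge is therefore a form in the cluster variables. If these forms are distinct, they are the \emph{system of the task}. A placement of this system in unused classes makes all moves of the task legal.

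\begin{lem}\label{borrow}
\begin{itemize}
\item[\rm(i)] A plain stack task always gives a system. So does a plain tube task whose two orbits have no common class. Two such orbits can be found among any five.
\item[\rm(ii)] Consider at most $n$ plain tasks and switches on one cyclic triangulation, with $n$ large. Suppose that $O(1)$ switches are rigid, and that each class is a target of $O(1)$ loose switches. Suppose also that the number of free orbits exceeds the number to be borrowed by at least $n^{2/3}$. Then the orbits can be chosen so that every task gives a system, and each element of $\Z_n$ is a gap of $O(\sqrt n)$ of these systems.
\end{itemize}
\end{lem}
\begin{proof}
Take two new edges $z_1w_1$ and $z_2w_2$ of a task, with $z_1,z_2$ in one cluster and $w_1,w_2$ in another. Their forms differ by
\begin{equation}\label{gap}
(z_1-z_2)-(w_1-w_2).
\end{equation}
Omit a bracket if its two symbols are the same. At least one bracket remains.

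For a plain task, each remaining bracket is a difference of two vertices of a borrowed face, with different faces for different brackets. So \eqref{gap} is non-zero under the hypotheses of (i). An orbit shares a class with at most three others, which completes (i).

For (ii), suppose first that no satellite remains in \eqref{gap}. Then it is the difference of two target symbols in one cluster. This is non-zero, and each value arises in this way in $O(1)$ tasks.

Otherwise, \eqref{gap} is a constant plus one term for each of a non-empty set of borrowed faces. Each term is the difference of two distinct vertices of its face, since the satellites of a face lie in a single cluster. Treat the tasks in order, and call a value \emph{popular} if it is a gap of at least $\sqrt n$ earlier tasks. There are at most $K^2\sqrt n$ popular values. Choose the orbits for the current task one at a time. When choosing the last orbit on which an expression \eqref{gap} depends, require that this expression be neither zero nor popular. A forbidden value determines a class of the orbit, so it excludes at most two orbits. Thus $O(\sqrt n)$ orbits are excluded at each choice, and the choice is possible. Each value arises from such expressions in at most $\sqrt n+1$ tasks.
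\end{proof}

\section{Main results}

\subsection{Euler's bound}\label{upper}

Let $\chi=\chi(S)\leq0$, and consider an $(M,r)$-map on $S$ with $\nu$ empires. Keep only one edge for each adjacent pair of empires. Each copy of $S$ then carries a simple graph with at most $\nu M$ vertices, and so with at most $3(\nu M-\chi)$ edges. This proves that \eqref{euler} is necessary.

It also shows that some empire has at most $6rM-6r\chi/\nu$ neighbours. In a minimal map requiring $n$ colours, we have $\nu\geq n$ and every empire has at least $n-1$ neighbours. Hence $n-1\leq6rM-6r\chi/n$, which is \eqref{euler}. The largest integer satisfying \eqref{euler} is $H_r(S,M)$. So we recover the known bound $\chr_r(S,M)\leq H_r(S,M)$.

\subsection{Proof of Theorem \ref{main}}

Assume \eqref{euler} and $n\geq6rM+1$. Choose $\rho>0$ small in terms of $r$, then $\varepsilon>0$ small in terms of $r$ and $\rho$, and let $n$ be large. The constants in $O(\rho n)$, $O(\varepsilon n)$ and $O(\varepsilon)$ below depend only on $r$. All estimates are uniform in $M$ and $S$.

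\medskip
\noindent\underline{Step 1: the quotas.}
The surface $S$ is a connected sum of $g\geq1$ tori and $c\in\{0,1,2\}$ projective planes. Since $N\geq3rM$, there is a largest integer $\tau\geq0$ with
\[
n\tau\leq g-1\quad\text{and}\quad r(3M+6\tau)\leq N.
\]
Put $h=g-1-n\tau$ and $B=N-r(3M+6\tau)$. Let $L=Bn$ if $n$ is odd, and $L=Bn+n/2$ if $n$ is even. Then \eqref{euler} reads
\begin{equation}\label{rest}
L\leq r(6h+3c).
\end{equation}
By the maximality of $\tau$, either $B<6r$ or $h<n$. In the second case \eqref{rest} gives $L\leq6rn$. So $B\leq6r$ in both cases.

Call the classes of $d_j=10^{r+1}j$, for $1\leq j\leq B$, the \emph{final} classes. Start with the triangulations $T_1,\dots,T_r$ given by Lemma \ref{start} for $\alpha=10,\dots,10^r$. Use the first type if $\tau=0$. Otherwise use the second type, and count it as one tube move already made. The classes of these triangulations are distinct and not final.

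The \emph{quotas} of each $T_i$ are $M-1$ stack moves and $\tau$ tube moves. By Proposition \ref{moves}, when they are met each $T_i$ has $M$ vertices of every label and genus $1+n\tau$, and exactly $N-B$ classes are used in all.

The \emph{main kind} of move is the stack if $M-1\geq2\tau$, and the tube otherwise. From now on, let $k\in\{3,6\}$ be the number of classes used by a move of the main kind, and let $q$ be its quota. Then $2kq\geq(N-B)/r-3$, so
\begin{equation}\label{quota}
q\geq n/(25r).
\end{equation}
All switches will be built with moves of the main kind. All loose switches will lie on $T_1$, with a vertex site if $k=3$ and a handle site if $k=6$. By Proposition \ref{fire}(ii), firing all translates of one of them counts as a move of the main kind.

\medskip
\noindent\underline{Step 2: the final pairs.}
For $j=1,\dots,B$ in turn, list the pairs $\{x,x+d_j\}$ with $x=0,\dots,n-1$. If $n$ is even, continue with the pairs $\{x,x+n/2\}$ for $x=0,\dots,n/2-1$. This list has $L$ terms. By \eqref{rest}, it can be cut into at most $rc$ \emph{runs} of three consecutive terms and at most $rh$ runs of six. Here we complete the last run, if necessary, by letting $x$ take up to five further values. The resulting repetitions are harmless.

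The pairs in a run are disjoint. This is clear when they all have the same difference. Otherwise they are among the pairs $\{x,x+d\}$ with $-5\leq x\leq-1$ and $\{x,x+d'\}$ with $0\leq x\leq4$, where $100\leq d<d'\leq n/2$, and these are disjoint too.

Up to translation there are only $O(1)$ different runs. For each of them, we shall build on every $T_i$ a rigid switch having that run as its targets. It has a crosscap site for a run of three, and a handle site for a run of six. These switches take a known, bounded number of moves.

\medskip
\noindent\underline{Step 3: a random partition of the classes.}
Set $W=K+6$ and $\Lambda=\binom{W-1}{k-1}$. Let $e^*$ be the number of new edges of a loose switch, and put $p^*=e^*\Lambda\rho$.

We schedule plain tasks so that, together with the initial triangulations and the rigid switches, they meet every quota except the main quota of $T_1$. For that one, we schedule $q_1$ plain tasks, where $q_1$ is chosen so that all plain tasks together require
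\[
(1-\rho-p^*)n/2+O(1)
\]
classes. Then $q-q_1=O(\rho n)$. By \eqref{quota}, every $T_i$ has at least $q/2$ plain tasks of the main kind.

Put $m=\lfloor\varepsilon n\rfloor$. For each $T_i$ and each kind of move, divide the plain tasks as follows. If there are fewer than $m$, call them all \emph{initial}. Otherwise call between $m$ and $2m$ of them initial, so that the others split into \emph{batches} of exactly $m$. There are between $m$ and $4rm$ initial tasks in all, and the number of batches is bounded.

Distribute the classes which are neither used nor final, independently at random, among the following parts:
\begin{itemize}
\item a \emph{reservoir} $R$, with probability $\rho$;
\item a set $U^*$, with probability $p^*$;
\item one set for each batch, with probability $6\varepsilon$ for stacks and $12\varepsilon$ for tubes;
\item a set $Z$, with the remaining probability.
\end{itemize}
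The remaining probability is, up to $o(1)$, the proportion of classes required by the initial tasks. So it is positive and $O(\varepsilon)$. By Lemma \ref{random}, we can fix a partition in which every part other than $Z$ is typical for its probability. Then $Z$ has $O(\varepsilon n)$ classes.

Arrange the classes of $R$ in a sequence, and call $W$ consecutive terms a \emph{window}. We shall \emph{take} classes from $R$ in groups of at most $K$, subject to the following rule.
\begin{itemize}
\item[$(*)$] No window meets two different groups.
\end{itemize}
To \emph{place a task in $R$} is to choose a placement of its system whose classes form a new such group. We shall take only $O(\varepsilon n)$ groups. So $(*)$ never forbids more than $O(\varepsilon n)\leq\rho^Kn/(4K)$ classes, and Lemma \ref{count}(ii) shows that a task can always be placed in $R$.

\medskip
\noindent\underline{Step 4: the plain tasks.}
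Perform the initial tasks one at a time, using Lemma \ref{borrow}(i) and placing them in $R$. If tubes are needed then $\tau\geq1$, so at least six orbits are available.

Next perform the batches in turn. A batch of stacks borrows $m$ orbits, and the initial stacks on its triangulation have raised the number of orbits above $2m$. A batch of tubes borrows $2m$ orbits, out of at least $4m$. Plain tasks never decrease the number of free orbits, so Lemma \ref{borrow}(ii) applies to every batch.

By Theorem \ref{tiling}, all but $o(n)$ tasks of a batch have disjoint placements in the part assigned to it, and these use all but $o(n)$ classes of that part. Place the other tasks in $R$.

\medskip
\noindent\underline{Step 5: building the switches.}
Each $T_i$ now has at least $q\geq n/(25r)$ free orbits. The switches in this step borrow $O(\rho n)$ orbits in all, so Lemma \ref{borrow}(ii) applies each time it is needed.

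First build the rigid switches of Step 2, placing them in $R$.

Next, for every set of $k$ classes contained in a window, build a loose switch with these target classes. Call these the \emph{window switches}. There are $m^*=(\Lambda\rho+o(1))n/2$ of them, and each class is a target of $O(1)$ of them. Since $2e^*m^*=p^*n+o(n)$, Theorem \ref{tiling} places all but $o(n)$ of them in $U^*$, using all but $o(n)$ classes of $U^*$. Place the others in $R$.

Outside $R$, only $O(\varepsilon n)$ classes are now neither used nor final. Add to them one group of fewer than $k$ classes taken from $R$, subject to $(*)$, so that their number is divisible by $k$. Divide them into sets of size $k$. For each set, build a loose switch with these target classes, placing it in $R$. Call these the \emph{remainder switches}.

No more groups will be taken from $R$, and their number is $O(\varepsilon n)$, as promised.

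\medskip
\noindent\underline{Step 6: firing the switches.}
Fire all translates of the remainder switches. The unused classes which are not final are now exactly the classes of $R$ which were never taken. Every quota is met, except that $T_1$ has received some number $q'$ of moves of the main kind in place of $q$. By Step 1, the number of untaken classes is $k(q-q')$.

Cut the sequence of untaken classes into sets of $k$ consecutive terms. By $(*)$, each window contains at most $K$ taken classes, and hence at least six untaken ones. So each of our sets lies in a window. Fire all translates of the corresponding $q-q'$ window switches. Now all quotas are met, and every class which is not final is used.

Finally, distribute the runs of Step 2 among the $T_i$, giving each at most $c$ runs of three and at most $h$ runs of six. Supply each run by firing the appropriate translate of a rigid switch, as in Proposition \ref{fire}(i). Every pair of distinct labels now occurs on an edge.

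Each $T_i$ has $M$ vertices of every label. It lies on a surface obtained from the orientable surface of genus $1+n\tau=g-h$ by adding at most $h$ handles, compatibly with the orientation, and at most $c$ crosscaps. Adding any missing handles and crosscaps inside a face turns this surface into $S$. We have obtained an $(M,r)$-map on $S$ with $n$ pairwise adjacent empires. \qed

\subsection{Proofs of the corollaries}

Let $S$ be as in Theorem \ref{main}, so that $\chi(S)\leq0$. The integer $n=H_r(S,M)$ satisfies \eqref{euler} and is at least $6rM+1$. Theorem \ref{main} and Subsection \ref{upper} therefore give
\[
\chr_r(S,M)=H_r(S,M)\qquad\text{whenever }H_r(S,M)\geq n_0(r).
\]
For fixed $r$, the inequality $H_r(S,M)<n_0(r)$ bounds both $M$ and $-\chi(S)$. So it holds for only finitely many pairs $(S,M)$.

For $r=1$, equality holds on the sphere, the projective plane and the Klein bottle for all $M\geq3$, by \cite{JR84,JR83,JR85}. This proves Corollary \ref{empire}.

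For $r=2$, $M=1$ and $S=S_g$, we obtain the first formula of Corollary \ref{moon}. In this case \eqref{euler} becomes $24g\geq n^2-13n+24$. Moreover, for large $n$ the graph $K_n$ has too many edges to be a union of two planar graphs. So Theorem \ref{main} also gives the second formula. \qed

\section{Open problems}

The threshold furnished by our proof is far too large for the remaining cases to be checked one by one.

\begin{prob}
Settle the finitely many remaining cases of Heawood's empire conjecture. Is the Klein bottle with $M=1$ the only exception?
\end{prob}

We needed each copy of $S$ to carry a positive proportion of the classes. This is why $r$ was fixed.

\begin{prob}
Can the integer $n_0(r)$ in Theorem \ref{main} be chosen independently of $r$?
\end{prob}

Our initial triangulations contain a handle, which excludes three surfaces.

\begin{prob}
For $r\geq2$ and large $M$, determine $\chr_r(S,M)$ when $S$ is the sphere, the projective plane or the Klein bottle.
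\end{prob}

\begin{thebibliography}{99}

\bibitem{AW} I. Anderson, A.T. White, {\it Current graphs and bi-embeddings}, J. Graph Theory {\bf 2} (1978), 231--239.

\bibitem{BS} J.F. Barajas, T. Sun, {\it Index 3 biembeddings of the complete graphs}, arXiv:2301.00286.

\bibitem{BBGRT} S. Bonvicini, M. Buratti, M. Garonzi, G. Rinaldi, T. Traetta, {\it The first families of highly symmetric Kirkman Triple Systems whose orders fill a congruence class}, arXiv preprint, December 2020.

\bibitem{B} O.V. Borodin, {\it Representation of $K_{13}$ as a $2$-pire map on the Klein bottle}, J. Reine Angew. Math. {\bf 393} (1989), 132--133.

\bibitem{CJ} S. Cabaniss, B. Jackson, {\it Infinite families of bi-embeddings}, Discrete Math. {\bf 82} (1990), 127--141.

\bibitem{G} M. Gardner, {\it Mathematical Games}, Scientific American {\bf 242}(2) (1980), 14--21.

\bibitem{dH} C. de Haes, {\it Empire maps on surfaces}, arXiv:1106.4235.

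\bibitem{H} P.J. Heawood, {\it Map-colour theorem}, Quart. J. Pure Appl. Math. {\bf 24} (1890), 332--338.

\bibitem{JR83} B. Jackson, G. Ringel, {\it Maps of $m$-pires on the projective plane}, Discrete Math. {\bf 46} (1983), 15--20.

\bibitem{JR84} B. Jackson, G. Ringel, {\it Solution of Heawood's empire problem in the plane}, J. Reine Angew. Math. {\bf 347} (1984), 146--153.

\bibitem{JR85} B. Jackson, G. Ringel, {\it Heawood's empire problem}, J. Combin. Theory Ser. B {\bf 38} (1985), 168--178.

\bibitem{JR00} B. Jackson, G. Ringel, {\it Variations on Ringel's earth-moon problem}, Discrete Math. {\bf 211} (2000), 233--242.

\bibitem{JT} T.R. Jensen, B. Toft, Graph Coloring Problems. Wiley, New York, 1995.

\bibitem{K} J. Kahn, {\it A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms {\bf 8} (1996), 149--157.

\bibitem{Mc} C. McDiarmid, {\it On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

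\bibitem{Mo} R. Montgomery, {\it Spanning trees in random graphs}, Adv. Math. {\bf 356} (2019), 106793.

\bibitem{R} G. Ringel, Map Color Theorem. Springer, Berlin, 1974.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, E. Szemer\'edi, {\it A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. {\bf 15} (2006), 229--251.

\bibitem{S} T. Sun, {\it On the bigenus of the complete graphs}, arXiv:2111.11671.

\end{thebibliography}
\end{document}
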